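# Affine designs and complete sets of frequency squares of non-prime-power order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $m>2$, every previously known affine resolvable design with $m$ blocks per parallel class has a prime-power number of points. Likewise, every known complete set of mutually orthogonal frequency squares on $m$ symbols has prime-power order. We construct infinitely many examples of both kinds with other orders, for every prime power $m>2$. When $m$ is a power of $2$, we show that the obvious divisibility conditions are sufficient once the order is multiplied by a large enough power of $m$.

## 1. Introduction

A *frequency square* of order $n$ on $m$ symbols is an $n\times n$ array in which each symbol occurs $n/m$ times in every row and column. Two such squares are *orthogonal* if, when they are superimposed, all $m^2$ ordered pairs occur equally often. A set of mutually orthogonal frequency squares (MOFS) has at most $(n-1)^2/(m-1)$ members [8]. It is *complete* if it attains this bound.

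An *affine design* $\mathrm{AD}(N,m)$ is a resolvable $2$-design on $N$ points, with $m$ blocks in each parallel class, in which non-parallel blocks meet in a constant number of points [2]. Equivalently, it is an orthogonal array of strength two with $N$ runs and $m$ symbols that attains the Plackett–Burman bound of $(N-1)/(m-1)$ factors [11].

The basic problem is to decide for which parameters these objects exist.

### Previous results

Two families of parameters were known.

* The number $m$ is a prime power, and $N$ or $n$ is a power of $m$. The designs come from affine geometries, and the squares are due to Hedayat, Raghavarao and Seiden [8].
* We have $m=2$, and $N$ or $n$ is the order of a Hadamard matrix. The designs are the Hadamard $3$-designs, and the squares are due to Federer [7]. Seberry [12] proved that for every $k\ge1$ there is a Hadamard matrix of order $2^ak$ for all large $a$.

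For affine designs, see Shrikhande's 1976 survey [14]. Bagchi [1] recorded in 2021 that these were still the only known parameters. For frequency squares, see [9, 10]. Both [3] and [4] point out that for $m>2$, complete sets are known only when $n$ is a prime power.

### New results

**Theorem 1.** *Let $m\ge4$ be a power of $2$ and let $k\ge1$.*

*(a) An $\mathrm{AD}(km^a,m)$ exists for all sufficiently large $a$ if and only if $m-1$ divides $k-1$.*

*(b) A complete set of MOFS of order $km^a$ on $m$ symbols exists for all sufficiently large $a$ if and only if $m-1$ divides $(k-1)^2$.*

**Theorem 2.** *Let $m\ge3$ be any prime power, and let $k\ge1$ be coprime to $m-1$. There is an integer $d\ge1$ such that, for all sufficiently large $a$, there exist an $\mathrm{AD}(k^dm^a,m)$ and a complete set of MOFS of order $k^dm^a$ on $m$ symbols.*

The orders $N$ and $n$ are always coprime to $m-1$. So Theorem 2 determines exactly which integers can divide them. Section 3 gives a short explicit construction of an $\mathrm{AD}(7\cdot2^{18},4)$.

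For odd $m$ one cannot always take $d=1$. Suppose an $\mathrm{AD}(N,m)$ has $r$ parallel classes. Take the all-one vector and, in each class, the $m-1$ differences between the indicator of one block and those of the others. These form a basis of integer vectors with Gram determinant $N\big((N/m)^{m-1}m\big)^r$. So $Nm^r$ must be a square when $m$ is odd. I do not determine the least possible $d$. The results also say nothing about affine planes, or about values of $m$ that are not prime powers.

### Method

Both problems ask for an orthogonal decomposition of a space of functions into subspaces defined by partitions. We first solve an easier problem in which the subspaces may be twisted by signs. The main step, Proposition 6, removes the signs at the cost of multiplying the order by a power of $m$.

Several ingredients adapt known ideas. The use of quadratic forms to imitate signs follows de Launey and Dawson [6]. The gluing of bent functions follows Çeşmelioğlu, McGuire and Meidl [5]. Passing from an integral solution to a non-negative one by adding copies of a complete structure is a device of Wilson [15]. The only existence theorems we quote are Seberry's theorem above, for Theorem 1, and a result from [13], for the explicit example.

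## 2. Factors

Throughout, $m\ge3$ is a prime power, $F=\mathbb F_m$, and $\psi$ denotes a nontrivial additive character of $F$.

For a finite set $X$, let $L(X)$ be the space of complex functions on $X$ with the standard inner product. Let $L_0(X)$ be the subspace of functions with sum zero. A function on $X$ is also regarded as a function on any product $X\times X'$. The symbol $\oplus$ always denotes an **orthogonal** direct sum.

A *piece* on $X$ is a map $\phi:Y\to F$ that takes each value equally often, where the *support* $Y\subseteq X$ is nonempty. Its space $[\phi]$ consists of the functions that vanish off $Y$, are constant on the fibres of $\phi$, and have sum zero. The $m-1$ functions $\psi(\phi)$, extended by zero, form an orthogonal basis of $[\phi]$.

A *signed piece* is a piece together with a map $\varepsilon:Y\to\{\pm1\}$ such that $\varepsilon[\phi]\subseteq L_0(X)$. Equivalently, $\phi$ takes each value equally often on $\varepsilon^{-1}(1)$, and also on $\varepsilon^{-1}(-1)$. Its space is $\varepsilon[\phi]$. Every piece is a signed piece with $\varepsilon=1$.

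A *(signed) factor* is a (signed) piece with support $X$. A *sum* of pieces or factors means an orthogonal sum of their spaces. A subspace is *factorable* if it is a sum of unsigned factors.

Two factors have orthogonal spaces exactly when all pairs of values occur equally often. This gives two criteria.

* If $|X|=N>m$ and $L_0(X)$ is factorable, then the fibres of the factors form an $\mathrm{AD}(N,m)$. Indeed, there are $r=(N-1)/(m-1)$ factors, and adding their orthogonal projections shows that any two distinct points agree in exactly $(r-1)/m$ of them.
* If $|R|=|R'|=n$ and $L_0(R)\otimes L_0(R')$ is factorable, then the factors form a complete set of MOFS of order $n$.

We often *pull back* along a surjection $Y\to\Omega$, with $Y\subseteq X$, whose fibres all have the same size. This multiplies inner products by a constant and takes signed pieces to signed pieces. If $Y=X$, it takes factors to factors.

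For a finite-dimensional $F$-space $V$, grouping the characters of $V$ gives
$$L_0(V)=\bigoplus_\ell\,[\ell],\tag{1}$$
where $\ell$ runs over the nonzero linear forms up to scalars. The same decomposition holds over any finite field.

By (1), $L_0(F)\otimes L_0(F)$ is factorable. Hence the tensor product of two factorable spaces is factorable. In particular:

> **(P)** An $\mathrm{AD}(N,m)$ gives a complete set of MOFS of order $N$. An $\mathrm{AD}(N,m)$ and an $\mathrm{AD}(N',m)$ give an $\mathrm{AD}(NN',m)$.

Let $\mathcal D$ be the set of sizes $|Z|$ for which $L(Z)\otimes L_0(F)$ is factorable. A *generalized Hadamard matrix* over a finite abelian group is a square matrix in which the difference of any two distinct rows contains every group element equally often. The order of such a matrix $(h_{iz})$ over $(F,+)$ lies in $\mathcal D$: use the factors $(z,g)\mapsto g+h_{iz}$.

**Lemma 3.**

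*(a) If $|Z|\in\mathcal D$ and $U\subseteq L(X)$ is factorable, then $L(Z)\otimes U$ and $L_0(Z)\otimes U$ are factorable.*

*(b) The set $\mathcal D$ contains $1$ and $m$ and is closed under multiplication.*

*(c) Let $n\in\mathcal D$, and suppose the supports of $n$ signed pieces partition $X$ into equal parts. Then their sum is a sum of signed factors. These factors are unsigned if the pieces are.*

*Proof.* A factor whose space lies in $L(Z)\otimes L_0(F)$ is a bijection on each set $\{z\}\times F$. After permuting each of these sets, we may assume that one factor in the decomposition is $(z,g)\mapsto g$. The remaining factors then span $L_0(Z)\otimes L_0(F)$. Pulling back along $(z,x)\mapsto(z,\phi(x))$, for each factor $\phi$ of $U$, proves (a). Part (b) follows from (a) and (1).

For (c), index the pieces $\phi_z$ by $z\in Z$. Send each $x$ in the support of $\phi_z$ to $(z,\phi_z(x))$. Pull back the decomposition of $L(Z)\otimes L_0(F)$ and multiply by the given signs. ∎

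## 3. An explicit example

This section is not needed for the proofs of the theorems, but it shows the mechanism in its simplest form. Let $m=4$.

If $q$ and $q-1$ are prime powers, there is a generalized Hadamard matrix of order $q(q-1)$ over $(\mathbb F_q,+)$ [13]. The multiplication table of $\mathbb F_q$ is one of order $q$. Take $q=8$ and pass to quotient groups of orders $4$ and $2$. This shows that $8,56\in\mathcal D$, and that there is a Hadamard matrix of order $56$.

Let $X=\{1,\dots,56\}\times\mathbb F_2^3$. Multiply the rows of a normalized Hadamard matrix of order $56$ by the characters $\chi_\xi$ of $\mathbb F_2^3$, and call $\xi$ the *type* of the product. The $447$ nonconstant products form an orthogonal basis of $L_0(X)$. There are $55$ of type $0$ and $56$ of each other type.

Partition them into $149$ triples whose types have nonzero sum, as follows. Form $27$ triples with type pattern $(0,0,\xi)$ and one with pattern $(0,\xi,\xi')$, where $\xi\neq\xi'$. In doing so, use $17$ functions of one nonzero type and two of each other nonzero type. Put the remaining functions into triples with pattern $(\xi,\xi,\xi)$.

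For each triple $(u_1,u_2,u_3)$, all seven nonempty products have sum zero. So the triple is uniformly distributed on $\{\pm1\}^3$. We may therefore write $X=F\times E\times Z$, where the $F$-coordinate is $(u_1u_2,u_1u_3)$, the $E$-coordinate is $u_1u_2u_3$, and $|Z|=56$. The triple then spans $L_0(F)\otimes L_0(E)$.

Let $B$ and $C$ be sets of size $4$. Then
$$
\begin{aligned}
&\big(L_0(F)\otimes L_0(E)\otimes L(B)\big)\oplus\big(L(X\times B)\otimes L_0(C)\big)\\
&\quad=\big(L_0(F)\otimes L(B)\otimes L_0(E\times C)\big)\\
&\qquad\oplus\big(L_0(F)\otimes L(E\times B)\otimes L_0(Z)\otimes L_0(C)\big)\\
&\qquad\oplus\big(L(E\times B)\otimes L(Z)\otimes L_0(C)\big).
\end{aligned}
$$
Since $4,8,56\in\mathcal D$, all three terms on the right are factorable by Lemma 3(a).

Now work on $X\times B\times F^5$. Decomposition (1) of $L_0(F^5)$ has $341$ factors. Give each triple a different one of them as its coordinate $C$. The part of $L_0(X\times B\times F^5)$ that remains consists of $L_0(B)$ and $192$ spaces $L(X\times B)\otimes[\ell]$, all of which are factorable.

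We obtain an $\mathrm{AD}(N,4)$ with $N=448\cdot4^6=7\cdot2^{18}$. By (P), there is also a complete set of MOFS of this order on four symbols.

## 4. Removing signs

We return to an arbitrary prime power $m\ge3$. In this section $\Gamma=F^4$, $B=F^6$ and $W=\Gamma\times B$. For $\xi\in W$, let $\xi_\Gamma$ be its component in $\Gamma$. For $h:W\to F$ put
$$\widehat h(\psi,\xi)=m^{-5}\sum_{v\in W}\psi\big(h(v)-\xi\cdot v\big).$$

**Lemma 4.** *There are functions $h_+,h_-:W\to F$ with the following properties.*

1. *$|\widehat h_\pm(\psi,\xi)|=1$ for all $\psi$ and $\xi$.*
2. *If $\xi_\Gamma=0$, then $\widehat h_-(\psi,\xi)=-\widehat h_+(\psi,\xi)$ for all $\psi$.*
3. *If $\xi_\Gamma\ne0$, there is $c_\xi\in F$ such that $\widehat h_-(\psi,\xi)=\psi(c_\xi)\widehat h_+(\psi,\xi)$ for all $\psi$.*

*Proof.* Say that $f:F^{2n}\to F$ has *sign* $\sigma\in\{\pm1\}$ at $\xi$ if there is $c\in F$ with
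$$\sum_v\psi\big(f(v)-\xi\cdot v\big)=\sigma m^n\psi(c)\qquad\text{for all }\psi.$$
We use three rules.

First, consider on $F^2$ the form $P(z)=z_1z_2$ and the norm form $Q$ of $\mathbb F_{m^2}/F$. We have $\sum_z\psi(P(z))=m$. Since $Q$ vanishes only at $0$ and takes each nonzero value $m+1$ times, we have $\sum_z\psi(Q(z))=-m$. Both polar forms are nondegenerate, so a translation replaces any linear term by a constant. Hence $P$ has sign $+1$ everywhere and $Q$ has sign $-1$ everywhere.

Second, signs multiply when functions of disjoint sets of variables are added.

Third, let $(f_y)_{y\in F^2}$ be a family of functions of $z$. The function $x\cdot y+f_y(z)$, with $x,y\in F^2$, has at $(\xi,\eta,\zeta)$ the sign of $f_\xi$ at $\zeta$. This holds because summing over $x$ forces $y=\xi$.

For $x,y,z\in F^2$ define
$$G(x,y,z)=x\cdot y+\begin{cases}Q(z)&\text{if }y=0,\\P(z)&\text{if }y\ne0.\end{cases}$$
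Its sign at $(\xi,\eta,\zeta)$ is $-1$ if $\xi=0$, and $+1$ otherwise.

Write elements of $\Gamma$ as $(x_1,x_2)$ and elements of $B$ as $(y_1,y_2,y_3)$, with all five entries in $F^2$. Put
$$h_-=G(x_1,y_1,x_2)+P(y_2)+P(y_3),$$
$$h_+=x_2\cdot y_1+\begin{cases}P(x_1)+P(y_2)+P(y_3)&\text{if }y_1=0,\\G(x_1,y_2,y_3)&\text{if }y_1\ne0.\end{cases}$$
By the three rules, both functions have a sign at every $\xi$. This gives property 1.

Write $\xi_\Gamma=(\xi_1,\xi_2)$. The sign of $h_-$ is $-1$ exactly when $\xi_1=0$. The sign of $h_+$ is $-1$ exactly when $\xi_1=0$ and $\xi_2\ne0$. So the signs agree whenever $\xi_\Gamma\neq0$, which gives property 3.

Finally, the sum $\sum_{x_1,x_2}\psi(h_\pm)$ is zero if $y_1\ne0$, and equals $\pm m^3\psi\big(P(y_2)+P(y_3)\big)$ if $y_1=0$. This gives property 2. ∎

**Lemma 5.** *Let $(\phi,\varepsilon)$ be a signed factor on $X$, where $|X|/m\in\mathcal D$. Then*
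$$\big(\varepsilon[\phi]\otimes L(B)\big)\oplus\big(L(X\times B)\otimes L_0(\Gamma)\big)$$
*is factorable on $X\times W$.*

*Proof.* The map $\phi$ is equidistributed on each sign class. So we may write $X=Z\times F$, where $\phi(z,g)=g$ and $\varepsilon$ depends only on $z$. Define factors on $Z\times F\times W$ by
$$\theta_t(z,g,v)=g+h_{\varepsilon(z)}(v-t)\qquad(t\in W)$$
and, for $\xi_\Gamma\ne0$,
$$\beta_\xi(z,g,v)=g+\xi\cdot v+\begin{cases}0&\text{if }\varepsilon(z)=1,\\c_\xi&\text{if }\varepsilon(z)=-1.\end{cases}$$

Put $b_{\psi,\xi}=\varepsilon\,\psi(g+\xi\cdot v)$ if $\xi_\Gamma=0$, and $b_{\psi,\xi}=\psi(\beta_\xi)$ otherwise. On each set $\{z\}\times F\times W$, these functions are unimodular multiples of distinct characters. They are therefore mutually orthogonal and have equal norms.

Fourier inversion and Lemma 4 give
$$\psi(\theta_t)=\sum_{\xi\in W}m^{-5}\psi(-\xi\cdot t)\,\widehat h_+(\psi,\xi)\;b_{\psi,\xi}.$$
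For each $\psi$, the matrix of coefficients, indexed by $(t,\xi)$, is unitary. So the factors $\theta_t$ are mutually orthogonal, and
$$\bigoplus_{t\in W}[\theta_t]=\big(\varepsilon[\phi]\otimes L(B)\big)\oplus\bigoplus_{\xi_\Gamma\ne0}[\beta_\xi].\tag{2}$$

Let $U_\xi$ be the pullback of $L_0(Z)\otimes L_0(F)$ along the map $(z,\beta_\xi)$. Then $[\beta_\xi]\oplus U_\xi$ is spanned by the products of functions of $z$ with the characters $\psi(g+\xi\cdot v)$. Separating the characters of $F\times W$ according to whether they are trivial on $F$ gives
$$L(X\times B)\otimes L_0(\Gamma)=\big(L(Z\times B)\otimes L_0(\Gamma)\big)\oplus\bigoplus_{\xi_\Gamma\ne0}\big([\beta_\xi]\oplus U_\xi\big).$$
Thus the space in the statement is the orthogonal sum of the space (2), the space $L(Z\times B)\otimes L_0(\Gamma)$, and the spaces $U_\xi$. Since $|Z|\in\mathcal D$, all of these are factorable by (1) and Lemma 3. ∎

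**Proposition 6.** *Suppose that $|X|/m\in\mathcal D$ and that $U\subseteq L(X)$ is a sum of signed factors. Let $U^\perp$ be its orthogonal complement in $L(X)$, and suppose that $U^\perp\otimes L_0(F)$ is factorable. Then*
$$U\oplus\big(L(X)\otimes L_0(F^a)\big)$$
*is factorable for all large $a$.*

*In particular, if $|X|/m\in\mathcal D$ and $L_0(X)$ is a sum of signed factors, then an $\mathrm{AD}(|X|m^a,m)$ exists for all large $a$.*

*Proof.* Let $U=\bigoplus_{i=1}^r\varepsilon_i[\phi_i]$ and let $a\ge6+4r$. Write $F^a=B\times V$, where $V=\Gamma_1\times\dots\times\Gamma_r\times V'$ and each $\Gamma_i$ is a copy of $\Gamma$. The space in question equals
$$\big(U\otimes L(B)\big)\oplus\big(U^\perp\otimes L_0(B)\big)\oplus\big(L(X\times B)\otimes L_0(V)\big).$$
The middle term is factorable by (1) and the hypothesis.

By (1), $L_0(V)$ is the orthogonal sum of the spaces $L_0(\Gamma_i)$ and some further factors $[\ell]$. For each $i$, apply Lemma 5 to $\varepsilon_i[\phi_i]\otimes L(B)$ together with $L(X\times B)\otimes L_0(\Gamma_i)$. The remaining spaces $L(X\times B)\otimes[\ell]$ are factorable by Lemma 3.

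If $U=L_0(X)$, then $U^\perp$ consists of the constant functions, so the hypothesis on $U^\perp$ holds. The resulting factorable space is $L_0(X\times F^a)$. ∎

## 5. Proof of Theorem 1

In this section $m\ge4$ is a power of $2$, and $\operatorname{tr}$ is the trace from $F$ to $\mathbb F_2$.

**Lemma 7.** *If there is a Hadamard matrix $H$ of order $T$, then $Tm^T\in\mathcal D$.*

*Proof.* Choose $\alpha_{ij}\in F$ with $(-1)^{\operatorname{tr}\alpha_{ij}}=H_{ij}$. Index rows $(i,x)$ and columns $(j,y)$ by $\{1,\dots,T\}\times F^T$. We show that the entries
$$x\cdot y+x_j^2+\sum_{t=1}^T\alpha_{it}y_t^2$$
form a generalized Hadamard matrix.

Take distinct rows $(i,x)$ and $(i',x')$, and put $u=x+x'$ and $\alpha_t=\alpha_{it}+\alpha_{i't}$. Let $\psi(z)=(-1)^{\operatorname{tr}(cz)}$ with $c\ne0$. Since $\operatorname{tr}z=\operatorname{tr}z^2$, the sum of $\psi$ over the difference of the two rows is
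$$\Big(\sum_{j}(-1)^{\operatorname{tr}(cu_j^2)}\Big)\prod_{t}\ \sum_{y\in F}(-1)^{\operatorname{tr}((c^2u_t^2+c\alpha_t)y^2)}.$$
The product vanishes unless $cu_t^2=\alpha_t$ for all $t$. In that case $i\ne i'$, because $i=i'$ would force $u=0$. The first sum is then $\sum_jH_{ij}H_{i'j}=0$. So the sum vanishes for every $\psi$, and the difference of the rows is equidistributed. ∎

**Lemma 8.** *Suppose $U\subseteq L_0(X)$ has an orthogonal basis of $\pm1$-valued functions, and that $m-1$ divides $\dim U$. Then $U\otimes L(F^2)$ is a sum of signed factors.*

*Proof.* Multiply the given basis by the characters of $F^2$. This gives an orthogonal basis of $U\otimes L(F^2)$ consisting of $\pm1$-valued functions with sum zero.

In the character group of $F^2$, choose subgroups $S$ and $S'$ of order $m/2$ with trivial intersection. The new basis splits into $4\dim U$ sets of the form $uSS'$. Regard each of these as a square grid, whose *rows* are cosets of $S$ and whose *columns* are cosets of $S'$.

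If $uS$ and $u'S$ are distinct rows, in the same grid or in different grids, then $(uS\cup u'S)\setminus\{u\}$ spans the space of a signed factor. To see this, note that $S\cup uu'S$ is an elementary abelian group of $m$ functions. By orthogonality, its non-identity elements have sum zero. They are therefore the functions $\psi(\phi)$ for some factor $\phi$, and we take $\varepsilon=u$. The same statement holds for columns.

Call a row or column with one element removed *punctured*. Divide the grids into batches of $2(m-1)$. In each batch, cut

* $m/2-1$ grids into rows;
* $m/2-1$ grids into columns;
* $m/2$ grids each into one column and $m/2$ punctured rows;
* $m/2$ grids each into one row and $m/2$ punctured columns.

This produces $(m/2-1)(m/2)+m/2=m^2/4$ full rows and $m^2/4$ punctured rows. The same counts hold for columns. Pair full rows with punctured rows, and full columns with punctured columns. ∎

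*Proof of Theorem 1.* The divisibility conditions are necessary because the number of parallel classes, or of squares, is an integer, and $km^a\equiv k\pmod{m-1}$.

For sufficiency, Seberry's theorem gives a Hadamard matrix of some order $T_0=km^b$. Put $T=T_0m^{T_0}$. Then $T$ is the order of a Hadamard matrix, $T\in\mathcal D$ by Lemma 7, and $T\equiv k\pmod{m-1}$. Let $R$ and $R'$ be sets of size $T$. The spaces $L_0(R)$ and $L_0(R')$ have orthogonal bases of $\pm1$-valued functions.

(a) By Lemma 8 and (1),
$$L_0(R\times F^2)=\big(L_0(R)\otimes L(F^2)\big)\oplus L_0(F^2)$$
is a sum of signed factors. Apply Proposition 6.

(b) Put $U_0=L_0(R)\otimes L_0(R')$. It has dimension $(T-1)^2$, so Lemma 8 applies to it. Its orthogonal complement in $L(R\times R')$ is $U_1=L(R)\oplus L_0(R')$. By Lemma 3(a), the tensor product of $U_1$ with any factorable space is factorable.

We may therefore apply Proposition 6 with $X=R\times R'\times F^2$ and
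$$U=\big(U_0\otimes L(F^2)\big)\oplus\big(U_1\otimes L_0(F^2)\big),\qquad U^\perp=U_1.$$
It follows that, for $V=F^a$ with $a$ large,
$$U_0\oplus\big(L(R\times R')\otimes L_0(V)\big)\quad\text{is factorable.}\tag{3}$$

Let $V'$ be a second copy of $V$. The space $L_0(R\times V)\otimes L_0(R'\times V')$ is the orthogonal sum of $U_0$ and the three spaces
$$L(R)\otimes L_0(R')\otimes L_0(V),\qquad L_0(R)\otimes L(R')\otimes L_0(V'),$$
$$L(R\times R')\otimes L_0(V)\otimes L_0(V').$$
The first two are factorable by Lemma 3(a). The third is the sum of the factorable spaces $L(R\times R')\otimes[\ell(v)+\ell'(v')]$, over pairs of nonzero linear forms up to a common scalar. The terms with $\ell=\ell'$, together with $U_0$, form the pullback of (3) along $(v,v')\mapsto v+v'$.

Hence the whole space is factorable. This gives a complete set of MOFS of order $Tm^a$. ∎

## 6. From small supports to full supports

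For odd $m$ the orders must be odd, so real Hadamard matrices are not available. We shall instead use pieces with small supports and combine them by Lemma 3(c).

Let $|X|=nw$ with $n\ge3$ and $w\ge2$. An *equipartition* is a partition of $X$ into $n$ sets of size $w$. A multiset of $w$-subsets of $X$ is *regular* if it covers every point equally often, and *resolvable* if it is a sum of equipartitions. Let $\mathcal E$ be the sum of all equipartitions.

**Lemma 9.** *If $\mathcal H$ is regular, then $\mathcal H+t\mathcal E$ is resolvable for all large $t$.*

*Proof.* Let $A$ be the free abelian group on the $w$-subsets, modulo the subgroup generated by the equipartitions. It suffices to show that $\mathcal H=0$ in $A$. For then $\mathcal H$ is an integer combination of equipartitions, and adding $t\mathcal E$ makes all the coefficients non-negative.

For $x\ne y$ and a $(w-1)$-set $S$ avoiding both, put
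$$\delta_S(x,y)=(S\cup\{x\})-(S\cup\{y\})\in A.$$
Suppose $S'$ is another such set, disjoint from $S$. The pairs $\{S\cup\{x\},S'\cup\{y\}\}$ and $\{S\cup\{y\},S'\cup\{x\}\}$ can be completed to equipartitions by the same $n-2$ sets. Hence $\delta_S(x,y)=\delta_{S'}(x,y)$. Since $n\ge3$, any two choices of $S$ are both disjoint from a third. So $\delta(x,y)=\delta_S(x,y)$ does not depend on $S$.

Put $\delta(x,x)=0$. Choosing $S$ to avoid three given points shows that $\delta(x,y)+\delta(y,z)=\delta(x,z)$. Thus $\delta(x,y)=\alpha(x)-\alpha(y)$ for some map $\alpha:X\to A$.

For a $w$-set $Y$, the element $Y-\sum_{x\in Y}\alpha(x)$ is unchanged when one point of $Y$ is exchanged for another. It is therefore a constant $\beta$. Summing over an equipartition gives $n\beta+\sum_{x\in X}\alpha(x)=0$. If $\mathcal H$ covers each point $r$ times, then it has $rn$ members, and
$$\mathcal H=r\Big(n\beta+\sum_{x\in X}\alpha(x)\Big)=0.\qquad∎$$

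Regularity will come from the following observation. The orthogonal projection onto a signed piece with support $Y$ has diagonal entries $(m-1)/|Y|$ on $Y$ and $0$ elsewhere. Hence:

> **(R)** Suppose the projection onto $U$ has constant diagonal, and $U$ is a sum of signed pieces whose supports have equal size. Then these supports cover every point equally often.

The diagonal is constant whenever $U$ is an orthogonal sum of spaces, each of which is invariant under some transitive permutation group.

From now on, $\rho$ is a prime power with $\rho\equiv1\pmod{m(m-1)}$, and $q=\rho^2$.

**Lemma 10.**

*(a) For every sufficiently large set $Z$, the space $L(Z)\otimes L_0(F)$ is a sum of pieces with supports of the form $S\times F$, where $|S|=q$.*

*(b) We have $qm^a\in\mathcal D$ for all large $a$.*

*Proof.* (a) We use the classical generalized weighing matrices. Let $(r,e)$ be $(q,2)$ or $(\rho,3)$, and let $Z$ be a set of representatives of the one-dimensional subspaces of $\mathbb F_r^e$. Relabel the symbols by $\mathbb Z_m$, and choose a surjective homomorphism $\lambda:\mathbb F_r^*\to\mathbb Z_m$.

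For $x\in Z$ define a piece by
$$\phi_x(y,g)=g+\lambda(x\cdot y)\qquad\text{whenever }x\cdot y\ne0.$$
There are $r^{e-1}=q$ such points $y\in Z$. The space $[\phi_x]$ is spanned by the functions $\omega(g)\chi(x\cdot y)$, where $\omega$ is a nontrivial character of $\mathbb Z_m$, $\chi=\omega\circ\lambda$, and $\chi(0)=0$.

Functions with different $\omega$ are orthogonal. For $x\ne x'$, the pair $(x\cdot y,x'\cdot y)$ is uniformly distributed as $y$ runs over $\mathbb F_r^e$, so
$$\sum_y\chi(x\cdot y)\overline{\chi(x'\cdot y)}=0.$$
The summand is unchanged by scaling $y$, so the sum over $y\in Z$ also vanishes. The pieces are therefore orthogonal, and they span $L(Z)\otimes L_0(F)$ by dimension.

This proves (a) for $|Z|=q+1$ and for $|Z|=q+\rho+1$. These numbers are coprime, so disjoint unions give all large sizes.

(b) Choose a power $n\ge3$ of $m$ so that (a) holds for $|Z|=nq$. By (R), the multiset $\mathcal H$ of the sets $S$ is regular.

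Both $\mathcal E$ and $\sum_{\sigma\in\operatorname{Sym}(Z)}\sigma\mathcal H$ contain all $q$-subsets equally often. So for some $D,c\ge1$, a sum of $D$ permuted copies of $\mathcal H$ equals $c\mathcal E$. By Lemma 9, the multiset $j\mathcal H+tc\mathcal E$ is resolvable for $0\le j<D$ and all large $t$. It is a sum of $j+tD$ permuted copies of $\mathcal H$. Hence, for all large $a$, some sum of exactly $m^a$ permuted copies is resolvable.

Now
$$L(Z\times F^a)\otimes L_0(F)=\bigoplus_{\xi\in F^a}L(Z)\otimes[g+\xi\cdot v].$$
Decompose the $m^a$ summands by the corresponding permuted copies of the decomposition in (a). The resulting pieces fall into groups of $n$ whose supports partition $Z\times F^a\times F$ into equal parts. Apply Lemma 3(c) to each group. ∎

## 7. Proof of Theorem 2

Keep $q$ as above. Let $K=\mathbb F_q$, let $M$ be the subgroup of $K^*$ of order $m-1$, and put $s=(q-1)/(m-1)$. Let $I$ be a set of size $2^s$. The next lemma converts partitions into $q$ parts into signed partitions into $m$ parts.

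**Lemma 11.** *On the disjoint union $(I\times M\times K)\sqcup(I\times F)$, the space*
$$\big(L(I\times M)\otimes L_0(K)\big)\oplus\big(L(I)\otimes L_0(F)\big)\tag{4}$$
*is a sum of signed pieces. Each support has size $mq$ and meets $I\times F$ in a set of the form $\{i\}\times F$.*

*Proof.* Label the symbols by $M\cup\{0\}$. Work in the integral group ring of the direct product $M\times(K,+)$, whose group elements we write as $e_\mu t^x$. Let $*$ be the involution induced by inversion. Put $\Sigma=\sum_{\mu\in M}e_\mu$ and $J=\sum_{x\in K}t^x$.

Choose representatives $c_1,\dots,c_s$ of the cosets of $M$ in $K^*$, and set
$$f_j=\sum_{\mu\in M}e_\mu t^{c_j\mu}-\Sigma.$$
Then
$$f_jf_j^*=\sum_{\lambda,\nu\in M}e_\lambda t^{c_j\nu(\lambda-1)}-\Sigma\sum_{\mu\in M}\big(t^{c_j\mu}+t^{-c_j\mu}\big)+(m-1)\Sigma.$$
The products $c_j\nu$ run once through $K^*$. Summing over $j$ therefore gives
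$$
\begin{aligned}
\sum_jf_jf_j^*&=(q-1)+(\Sigma-1)(J-1)-2\Sigma(J-1)+(q-1)\Sigma\\
&=(1+\Sigma)(q-J).
\end{aligned}\tag{5}
$$

Use the standard doubling construction
$$C_0=(0),\qquad C_j=\begin{pmatrix}C_{j-1}&f_j\,\mathrm{Id}\\ f_j^*\,\mathrm{Id}&-C_{j-1}\end{pmatrix},$$
and index the rows and columns of $C=C_s$ by $I$. By induction, $C$ is Hermitian and $CC^*=\big(\sum_jf_jf_j^*\big)\mathrm{Id}$. Each row has $s$ nonzero entries, one from $\{\pm f_j,\pm f_j^*\}$ for each $j$.

For $i\in I$, $x\in K$ and $\lambda\in M$, define a function $r_{i,x,\lambda}$ as follows. On $I\times M\times K$ it is the coefficient vector of $e_\lambda t^x$ times row $i$ of $C$. On $I\times F$ it is $1_{(i,\lambda)}-1_{(i,0)}$. Setting $t=1$ sends each $f_j$ and $f_j^*$ to zero, so these functions lie in (4). By (5),
$$
\begin{aligned}
\langle r_{i,x,\lambda},r_{i',x',\lambda'}\rangle
&=\delta_{ii'}(1+\delta_{\lambda\lambda'})(q\delta_{xx'}-1)+\delta_{ii'}(1+\delta_{\lambda\lambda'})\\
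&=q\,\delta_{ii'}\delta_{xx'}(1+\delta_{\lambda\lambda'}).
\end{aligned}
$$
So the spaces $R_{i,x}=\operatorname{span}\{r_{i,x,\lambda}:\lambda\in M\}$ are mutually orthogonal and have dimension $m-1$. Their total dimension is $2^sq(m-1)$, which is the dimension of (4).

It remains to show that each $R_{i,x}$ is the space of a signed piece. We have
$$e_\lambda t^xf_j=\sum_{\mu}e_{\lambda\mu}t^{x+c_j\mu}-\Sigma t^x,\qquad e_\lambda t^xf_j^*=\sum_{\mu}e_{\lambda\mu^{-1}}t^{x-c_j\mu}-\Sigma t^x.$$
In either formula, the sums over $\mu$ for the $m-1$ values of $\lambda$, together with the term $\Sigma t^x$, are the indicators of $m$ disjoint sets of size $m-1$.

Hence $r_{i,x,\lambda}=u_\lambda-u_0$, where the functions $u_g$, for $g\in M\cup\{0\}$, take values in $\{0,\pm1\}$. They have disjoint supports of size $s(m-1)+1=q$, and the support of $u_g$ meets $I\times F$ in the point $(i,g)$. Define $\phi=g$ and $\varepsilon=u_g$ on the support of $u_g$. Then $\varepsilon[\phi]=R_{i,x}$, and all functions in this space have sum zero. ∎

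**Proposition 12.** *There is $d\ge1$ such that an $\mathrm{AD}(q^dm^a,m)$ exists for all large $a$.*

*Proof.* Put $\kappa=2^s(m-1)$. The number $q$ is coprime to $\kappa(q-1)$, so we can choose $d\ge1$ with $q^d\equiv1\pmod{\kappa(q-1)}$. Then $\kappa$ divides $(q^d-1)/(q-1)$.

Choose a power $n$ of $m$ so large that

* $n\ge\kappa+2^s$;
* Lemma 10(a) applies to sets of size $qn-2^s$;
* $q^jn\in\mathcal D$ for $0\le j\le d$.

The last condition can be met by Lemmas 10(b) and 3(b).

Let $B$ and $B'$ be $F$-spaces of size $mn$, and put $X=K^d\times B\times B'$ and $U=L_0(K^d)\otimes L(B)$. Let $V$ be an $F$-space whose dimension will be chosen large. Then
$$L_0(X\times V)=U\oplus L_0(B)\oplus\big(L(K^d\times B)\otimes L_0(B')\big)\oplus\bigoplus_\gamma\big(L(X)\otimes[\gamma]\big),$$
where $\gamma$ runs over the factors in decomposition (1) of $L_0(V)$. Every summand other than $U$ is factorable. Call the spaces $L(X)\otimes[\gamma]$ *channels*. They have the following property.

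> **(C)** Given any partition of $X$ into $n$ or $qn$ equal parts $Y$, the channel $L(X)\otimes[\gamma]$ is the sum of the pieces $\gamma|_{Y\times V}$ and a factorable space.

Indeed, write $X=E\times Z$, where $E$ indexes the parts. Both $|E|$ and $|Z|$ lie in $\mathcal D$. The pieces span $L(E)\otimes[\gamma]$, and the complement $L(E)\otimes L_0(Z)\otimes[\gamma]$ is factorable by Lemma 3(a).

*Step 1: splitting $U$.* Apply (1) over $K$. It gives $U=\bigoplus U_{\ell,b}$, where $\ell$ runs over the nonzero linear forms on $K^d$ up to scalars, and $b\in B$. Here $U_{\ell,b}$ is the pullback of $L_0(K)$ along $\ell$ to the *layer* $K^d\times\{b\}\times B'$. The fibres of $\ell$ in a layer have size $w=|X|/(qmn)$.

The number of pairs $(\ell,b)$ is divisible by $\kappa$. List them so that $b$ cycles through $B$, and cut the list into groups of $\kappa$ consecutive pairs. The layers within each group are distinct.

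Next, split $B$ into $n$ sets of size $m$. These sets and the first coordinate of $K^d$ define a partition of $X$ into $qn$ *cells* of size $mw$. For each group, at least $q(n-\kappa)\ge2^s$ cells avoid all its layers.

*Step 2: converting to signed pieces.* Assign a separate channel to each group, and apply (C) with the partition into cells. Select $2^s$ of the resulting pieces whose cells avoid the layers of the group.

These pieces and the $\kappa=2^s(m-1)$ spaces $U_{\ell,b}$ of the group have disjoint supports. All their fibres in $X\times V$ have size $w|V|$. So their sum is a pullback of (4), and Lemma 11 decomposes it into signed pieces. The sum of the other $qn-2^s$ cell pieces is a pullback of the space in Lemma 10(a), and we decompose it by that lemma.

In both cases every new support has the form $Y\times V$, with $|Y|=mqw=|X|/n$. Let $\mathcal H$ be the multiset of all these sets $Y$, taken over all groups. It does not depend on the dimension of $V$.

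The new pieces together span $U$ and one space $L(E)\otimes[\gamma]$ for each group, where $E$ indexes the cells. Each of these spaces is invariant under a transitive group. So $\mathcal H$ is regular, by (R).

*Step 3: passing to full supports.* By Lemma 9, we can make $\mathcal H$ resolvable by adding finitely many partitions of $X$ into $n$ equal parts. For each added partition, apply (C) to a fresh channel. Choose $V$ large enough to supply all the channels needed here and in Step 2.

All the pieces now fall into groups of $n$ whose supports partition $X\times V$ into equal parts. By Lemma 3(c), each group spans a sum of signed factors. Everything else in the decomposition is factorable. Hence $L_0(X\times V)$ is a sum of signed factors.

Finally, $|X\times V|$ is $q^d$ times a power of $m$, and $|X\times V|/m\in\mathcal D$. Proposition 6 completes the proof. ∎

*Proof of Theorem 2.* Let $\mathcal S$ be the set of positive integers $t$ such that an $\mathrm{AD}(tm^a,m)$ exists for all large $a$. It contains $1$ and $m$, and it is closed under multiplication by (P).

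Let $p$ be a prime that does not divide $m-1$. If $p$ divides $m$, then $m$ is a power of $p$ lying in $\mathcal S$. Otherwise some positive power $\rho$ of $p$ satisfies $\rho\equiv1\pmod{m(m-1)}$, and Proposition 12 puts a positive power of $p$ in $\mathcal S$.

Apply this to every prime divisor of $k$, and let $d$ be a common multiple of the resulting exponents. Then $k^d\in\mathcal S$. The statement about frequency squares follows from (P). ∎
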